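\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\title{\bf Boundary trace of positive solutions of the scale invariant equation with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We develop the boundary trace theory of (E) $-\Delta u+u^p-M|\nabla u|^{\frac{2p}{p+1}}=0$ in a bounded smooth domain of $\R^N$, for every $M>0$. If $1<p<\frac{N+1}{N-1}$, each positive solution has a trace $(S,\mu)$, where $S$ is a closed boundary set and $\mu$ a Radon measure on its complement, and each such couple is a trace. The trace determines the solution whenever $\mu$ is bounded, and for all $\mu$ if $M$ is small. If $p\geq\frac{N+1}{N-1}$, then for every $M>0$ some positive solutions have no trace, and the Dirichlet problem with zero data has a positive weak solution. Uniqueness comes from a differential Harnack inequality, which implies the linear stability of strongly singular solutions.
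\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35J25, 35J75, 35A02.

\noindent{\it Keywords:} Elliptic equations, boundary trace, boundary singularities, uniqueness, differential Harnack inequality.

\tableofcontents

\section{Introduction}

This article deals with the nonnegative classical solutions of
\begin{equation}\label{E}
-\Delta u+u^p-M|\nabla u|^q=0,\qquad p>1,\quad q=\frac{2p}{p+1},\quad M>0,
\end{equation}
in a bounded smooth domain $\Om\subset\R^N$, $N\geq2$. Put
$$\alpha=\frac2{p-1},\qquad p_c=\frac{N+1}{N-1}.$$
The equation is invariant under $u\mapsto\ell^\alpha u(\ell\,\cdot)$, so neither nonlinear term becomes negligible at small scales. Their difference has no sign and no convexity.

Let $\rho=\dist(\cdot,\partial\Om)$, $\Sigma_t=\{x\in\overline\Om:\rho=t\}$ and $\Om_t=\{x\in\Om:\rho>t\}$. Let $S\subset\partial\Om$ be closed and let $\mu$ be a nonnegative Radon measure on $\partial\Om\setminus S$. A solution has the {\it boundary trace} $(S,\mu)$ if, for all nonnegative $\zeta\in C(\overline\Om)$,
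$$\lim_{t\to0}\int_{\Sigma_t}u\zeta=\begin{cases}\int\zeta\,d\mu&\text{if $\zeta$ vanishes near $S$,}\\ \infty&\text{if $\zeta$ is positive at some point of $S$.}\end{cases}$$
For a bounded measure $\mu$, a {\it weak solution} with data $\mu$ is a function such that $(u^p+|\nabla u|^q)\rho\in L^1(\Om)$ and $u=\mathbb P[\mu]+\mathbb G[M|\nabla u|^q-u^p]$. Here $\mathbb P$ and $\mathbb G$ are the Poisson and Green operators.

When $M=0$ the theory is complete. It began with the study of isolated singularities by Gmira and V\'eron \cite{GV}. Le Gall \cite{LG} (for $N=p=2$) and Marcus and V\'eron \cite{MV1} proved that the trace always exists, and that it classifies the solutions if $p<p_c$. If $p\geq p_c$, weak solutions are still unique, the removable sets are those of zero capacity $cap^{\partial\Om}_{2/p,p'}$ (see \cite{MV2}), and a finer trace classifies the solutions \cite{Ms,Dy,Ma}. Absorbing gradient terms are treated in \cite{NV,MN}, and the equation with both signs reversed in \cite{BV}.

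The boundary behaviour for $M>0$ was first investigated by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}; see \cite{BGV2,BGV3} for interior problems. They construct solutions with isolated singularities or measure data, and give sufficient conditions for removability. They ask whether every positive solution has a boundary trace (Problem 3, stated there in the half-space), and whether singular solutions and weak solutions are unique in general domains (Problem 4). We answer these questions in bounded domains for the exponent $q=\frac{2p}{p+1}$, on which \cite{BGV} concentrates.

\begin{theorem}\label{T1}
Assume $1<p<p_c$ and $M>0$. Every nonnegative solution of \eqref{E} in $\Om$ has a boundary trace, and every couple $(S,\mu)$ is the trace of a solution.
\end{theorem}

Our main result is the following. No regularity of $S$ is required.

\begin{theorem}\label{T2}
Assume $1<p<p_c$. There is exactly one nonnegative solution of \eqref{E} with trace $(S,\mu)$ in each of the following cases:

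\noindent(i) $M>0$ and $S$ are arbitrary, and $\mu$ is bounded;

\noindent(ii) $(S,\mu)$ is arbitrary and $0<M\leq M_0$, where $M_0=M_0(N,p,\Om)>0$.
\end{theorem}

For $M=0$, uniqueness relies on the fact that sums of solutions, and their multiples by constants larger than $1$, are supersolutions. This fails for every $M>0$. We prove instead that the solutions obtained by blowing up near $S$ are stable for the linearized operator
$$L_u\phi=-\Delta\phi-b\cdot\nabla\phi+pu^{p-1}\phi,\qquad b=qM|\nabla u|^{q-2}\nabla u.$$

\begin{theorem}\label{T3}
Assume $1<p<p_c$ and $M>0$. Let $F\subset\partial\R^N_+$ be closed and nonempty, $d=\dist(\cdot,F)$, and let $u$ be a solution of \eqref{E} in $\R^N_+$ such that
\begin{equation}\label{sat}
A_0^{-1}x_Nd^{-\alpha-1}\leq u\leq A_0\,x_Nd^{-\alpha-1}.
\end{equation}
(i) Write $u=\omega_0w^{-\alpha}$ with $\omega_0=(M\alpha^q)^{\frac1{p-q}}$. Then
\begin{equation}\label{Har}
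\zeta\cdot\nabla w(x)\leq W(\zeta):=|\zeta|^{1+\frac1\alpha}\zeta_N^{-\frac1\alpha}\qquad\text{for all }x,\zeta\in\R^N_+.
\end{equation}
(ii) There exist $\eta>0$, $a\in(0,1)$ and $\Phi\in C^2(\R^N_+)$ such that
$$L_u\Phi\geq0,\qquad C^{-1}\Phi\leq(x_N/d)^a\,d^{-\alpha-\eta}\leq C\Phi.$$
The numbers $\eta,a,C$ depend only on $N,p,M,A_0$.
\end{theorem}

Inequality \eqref{Har} confines $\nabla w$ to a solid paraboloid, and $\Phi$ is built from an explicit concave function on this set. The inequality is in the spirit of Li and Yau \cite{LY}. Its proof is an infinitesimal version of the concavity arguments of Borell \cite{Bo} and Korevaar \cite{Ko}, with the penalization of \cite{Ya}. Equations of the form $w\Delta w=H(\nabla w)$, which we use, also appear in free boundary theory \cite{DS}.

The restriction $p<p_c$ is sharp, and beyond it the situation differs radically from the case $M=0$.

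\begin{theorem}\label{T4}
Assume $p\geq p_c$ and $M>0$.

\noindent(i) There is a positive weak solution of \eqref{E} with zero boundary data. It is classical in $\Om$ and vanishes continuously on $\partial\Om\setminus K$, for a compact set $K$ with $cap^{\partial\Om}_{2/p,p'}(K)=0$.

\noindent(ii) There is a positive solution such that
$$\liminf_{t\to0}\int_{\Sigma_t}u<\limsup_{t\to0}\int_{\Sigma_t}u=\infty.$$
In particular it has no boundary trace.
\end{theorem}

Thus the capacity $cap^{\partial\Om}_{2/r,r'}$, $r<p$, in the removability theorem \cite[Theorem 1.2]{BGV} cannot be replaced by $cap^{\partial\Om}_{2/p,p'}$, however small $M$ is. When $p<p_c$, weak solutions are classical in $\Om$ by the usual bootstrap. We therefore obtain a dichotomy in which $M$ plays no role.

\begin{corollary}
For any $M>0$ the following are equivalent: (a) $p<p_c$; (b) every positive solution of \eqref{E} has a boundary trace; (c) for every bounded measure $\mu\geq0$ there is exactly one nonnegative weak solution with data $\mu$.
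\end{corollary}

We do not prove uniqueness when $\mu$ is unbounded and $M>M_0$.

Throughout, $c$ and $C$ are positive constants which may vary, and $f\asymp g$ means $cg\leq f\leq Cg$. We set
$$n=\alpha+1,\qquad\theta=\frac1n=q-1,\qquad\gamma=1-\theta=2-q,\qquad\delta=n-N.$$
Thus $\alpha(p-q)=q$, and $p<p_c$ if and only if $\delta>0$. The inward unit normal at $y\in\partial\Om$ is $\mathbf n_y$. We fix $t_0>0$ so small that the domains $\Om_t$, $0\leq t\leq t_0$, are uniformly smooth. Their distance functions are $\rho_t=\rho-t$, and their Poisson and Green operators are $\mathbb P_t$ and $\mathbb G_t$. Constants do not depend on $t$ unless this is indicated.

\section{A priori estimates}

\subsection{Upper estimates}

If $u$ is a subsolution and $v$ a supersolution, both nonnegative, then $\phi=u-v$ satisfies
\begin{equation}\label{diff}
-\Delta\phi\leq qM(|\nabla u|+|\nabla v|)^\theta|\nabla\phi|\qquad\text{where }\phi>0.
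\end{equation}
The comparison principle holds. Adding a positive constant to a solution gives a supersolution, and the Dirichlet problem with continuous nonnegative data is uniquely solvable. The sum of two nonnegative supersolutions for the coefficient $2M$ is a supersolution for $M$.

By the Keller--Osserman construction in \cite[Theorem 2.1]{BGV}, $U_r(x)=Cr^\alpha(r^2-|x|^2)^{-\alpha}$ is a supersolution in $B_r$ for the coefficient $2M$. Together with scaling, interior gradient estimates and Harnack's inequality, this gives for every nonnegative solution in $\Om_t$
\begin{equation}\label{KO}
u\leq C\rho_t^{-\alpha},\qquad|\nabla u|\leq Cu/\rho_t.
\end{equation}
The constant is uniform for $M\leq1$.

\begin{lemma}\label{Lb}
Let $x_0\in\Om_t$, $0<r\leq\operatorname{diam}\Om$, $0<\eps<\frac12$ and $A,m>0$. Let $\phi$ be $C^2$ in $\Om_t\cap B_r(x_0)$, continuous in its closure and nonpositive on $\Sigma_t\cap B_r(x_0)$. Assume that $\phi\leq m(1+(r/\rho_t)^\alpha)$ and
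\begin{equation}\label{drift}
-\Delta\phi\leq A\rho_t^{-1}(\rho_t/r)^{2\eps}|\nabla\phi|\qquad\text{where $\phi>0$ and $\rho_t<r$.}
\end{equation}
Then $\phi(x_0)\leq Cm\rho_t(x_0)/r$, with $C=C(A,\eps,\alpha,\Om)$.
\end{lemma}

\begin{proof}
Suppose first that $\phi\leq m$. Put $s=\rho_t/r$ and
$$\psi=r^{-2}|x-x_0|^2+2s_0^{-1}(s-s^{1+\eps}).$$
In $\{s<s_0\}\cap B_r(x_0)$ we have $-r^2\Delta\psi\geq2s_0^{-1}(\eps s^{\eps-1}-C)-2N$ and $r|\nabla\psi|\leq2+2s_0^{-1}$. For small $s_0$, $m\psi$ is therefore a strict supersolution of \eqref{drift}, and it dominates $\phi$ on the boundary of this set. This proves the estimate if $s(x_0)<s_0$; otherwise it is trivial.

In general we use a Carleson type argument. Let $(r-|x-x_0|)^\alpha\phi$ have a positive maximum at $x_1$, and let $2r_1=r-|x_1-x_0|$. Then $\phi\leq2^\alpha\phi(x_1)$ in $B_{r_1}(x_1)$, and the first case gives $\rho_t(x_1)\geq cr_1$. Hence the maximum is at most $Cmr^\alpha$, and $\phi\leq Cm$ in $B_{r/2}(x_0)$. We apply the first case again.
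\end{proof}

Let $u$ be a nonnegative solution in $\Om_t$, continuous up to $\Sigma_t$, with $u\leq a\leq Ar^{-\alpha}$ on $\Sigma_t\cap B_r(x_0)$. Then $u\leq a+U_r(\cdot-x_0)$, so $|\nabla u|^\theta\leq C\rho_t^{-1}(\rho_t/r)^\gamma$ in $B_{r/2}(x_0)$. The lemma, applied to $u-a$, yields
\begin{equation}\label{bd}
u(x_0)\leq a+C\rho_t(x_0)r^{-n}.
\end{equation}

The next lemma is a standard perturbation estimate; see \cite{An} for the general theory.

\begin{lemma}\label{Lh}
Let $0<\eps<1$ and $h=\mathbb P_t[f]$, with $f\geq0$ continuous. Then $\hat h=h+\mathbb G_t[\rho_t^{\eps-2}h]$ satisfies $\hat h+\rho_t|\nabla\hat h|\leq Ch$.
\end{lemma}

\begin{proof}
The kernels satisfy $P(x,y)\asymp\rho_t(x)|x-y|^{-N}$ and
$$G(x,z)\leq C\rho_t(x)|x-z|^{-N}\min\{\rho_t(z),|x-z|\}.$$
Distinguishing whether or not $2|z-y|\geq|x-y|$, we get
$$G(x,z)P(z,y)\leq CP(x,y)\rho_t(z)\left(|x-z|^{1-N}+|z-y|^{1-N}\right).$$
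As $\int\rho_t(z)^{\eps-1}|x-z|^{1-N}dz$ is bounded in $x$, it follows that $\hat h\leq Ch$. The gradient bound is an interior estimate.
\end{proof}

\subsection{A lower estimate}

\begin{lemma}\label{Ll}
Assume $p\leq p_c$. There are $R_0,c>0$ such that every nonnegative solution in $\Om$ satisfies, for $y\in\partial\Om$ and $0<s\leq R\leq R_0$,
$$R^{N-1}u(y+R\mathbf n_y)\geq c\min\left\{s^{N-1}u(y+s\mathbf n_y),\,R^{-\delta}\right\}.$$
\end{lemma}

\begin{proof}
By \eqref{KO} we may assume $R\geq4s$. Put $x=y+s\mathbf n_y$, $z_0=y+R\mathbf n_y$ and, in the ball $B=B_{R-s}(z_0)\subset\Om$,
$$h(z)=m\,\frac{(R-s)^2-|z-z_0|^2}{(R-s)|z-x|^N}.$$
This function is harmonic, $h\leq2m|z-x|^{1-N}$, and $-(z-x)\cdot\nabla h\geq(N-1)h$. If $m\leq cR^{-\delta}$, then $h^{p-q}\leq M|z-x|^{-q}$ in $B$. Hence $h^p\leq M|\nabla h|^q$ and $h$ is a subsolution. If also $m\leq cs^{N-1}u(x)$, then $h\leq u$ on $B\cap\partial B_{s/2}(x)$ by \eqref{KO}. Comparison in $B\setminus B_{s/2}(x)$ gives $u(z_0)\geq mR^{1-N}$.
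\end{proof}

\section{The boundary trace in the subcritical case}

In Sections 3 to 5 we assume $p<p_c$, and we fix $\eps=\delta\theta/2$. Thus $2\eps=1-N\theta\leq\gamma$.

\subsection{Regular boundary points}

\begin{lemma}\label{Lr}
Let $O$ be a neighbourhood of $y\in\partial\Om$, and consider the nonnegative solutions with $u\leq A\rho^{1-N}$ in $O\cap\Om$. In a smaller neighbourhood $O'$ they have traces which are uniformly bounded measures. These measures converge vaguely when the solutions converge locally uniformly. If two such solutions $u,v$ have the same trace near $y$, then $\int_{\Sigma_t\cap B_r(y)}|u-v|\to0$ as $t\to0$, for small $r$.
\end{lemma}

\begin{proof}
Let $G\subset O\cap\Om$ be a smooth domain which coincides with $\Om$ near $y$. Let $\varphi$ be smooth and positive in $G$, and equal to $\dist(\cdot,\partial G)$ near $\partial G$. By \eqref{KO}, $|\Delta u|\leq C\varphi^{2\eps-2}u$ in $G$. Green's formula in $\{\varphi>t\}$, with $\zeta=(\varphi-t)+(\varphi-t)^{1+\eps}$, gives
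$$\int_{\{\varphi=t\}}u+\int_{\{\varphi>t\}}u\Delta\zeta=\int_{\{\varphi>t\}}\zeta\Delta u\leq C\int_{\{\varphi>t\}}u\varphi^{2\eps-1}.$$
Near $\partial G$ we have $\Delta\zeta\geq\eps\varphi^{\eps-1}-C$, and away from $\partial G$ the function $u$ is bounded by \eqref{KO}. The right-hand side can thus be absorbed, and
\begin{equation}\label{ui}
\int_G\left(u\varphi^{\eps-1}+|\Delta u|\varphi^{1-\eps}\right)\leq C.
\end{equation}
By the linear theory \cite[Chapter 1]{MVb}, $u=\mathbb P_G[\nu]-\mathbb G_G[\Delta u]$ for a measure $\nu\geq0$. The first term has trace $\nu$, and the $L^1$ norm of the second on $\{\varphi=t\}$ tends to $0$. This gives the existence of the trace and the last assertion. Finally,
$$\int_{\partial G}\partial_{\mathbf n}\zeta\,d\nu=\int_G(\zeta\Delta u-u\Delta\zeta)$$
for $\zeta\in C^2(\overline G)$ vanishing on $\partial G$. By \eqref{ui}, the right-hand side is uniformly bounded and passes to the limit.
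\end{proof}

\begin{lemma}\label{Lu}
Let $u\in C(\overline{\Om_t})$ be a nonnegative solution, $x_0\in\Om_t$ and $r\leq\operatorname{diam}\Om$. If $\int_{\Sigma_t\cap B_{2r}(x_0)}u\leq m$, then
$$u(x_0)\leq C(m)\left(\rho_t(x_0)^{1-N}+\rho_t(x_0)r^{-n}\right).$$
\end{lemma}

\begin{proof}
Let $h=\mathbb P_t[\chi u]$, where $\chi$ is a cut-off function for $B_r(x_0)$ in $B_{2r}(x_0)$. Since $h\leq Cm\rho_t^{1-N}$, Lemma \ref{Lh} gives
$$2M|\nabla\hat h|^q\leq C\rho_t^{2\eps-2}h\leq\rho_t^{\eps-2}h+C_1^p,\qquad C_1=C_1(m).$$
So $\bar u=\hat h+C_1$ is a supersolution for $2M$, and $u\leq\bar u+U_r(\cdot-x_0)$. In $B_{r/2}(x_0)$ we get $u-\bar u\leq Cr^{-\alpha}$ and
$$|\nabla u|+|\nabla\bar u|\leq C\rho_t^{-1}\left(\rho_t^{1-N}+r^{-\alpha}\right).$$
By \eqref{diff}, $u-\bar u$ satisfies \eqref{drift}. Lemma \ref{Lb} ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Given $u$, let $S$ be the closed set of points $y\in\partial\Om$ near which $\rho^{N-1}u$ is unbounded. By Lemma \ref{Lr}, $u$ has a Radon measure as its trace on $\partial\Om\setminus S$. If $y\in S$, we apply Lemma \ref{Ll} at points tending to $y$ along which $\rho^{N-1}u\to\infty$, and obtain
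\begin{equation}\label{low}
u(y+R\mathbf n_y)\geq cR^{-\alpha}\qquad\text{for }y\in S,\ 0<R\leq R_0.
\end{equation}
By \eqref{KO}, $\int_{\Sigma_t\cap B_{2t}(y)}u\geq ct^{-\delta}\to\infty$. Hence $u$ has a trace, with singular set $S$.

Conversely, given $(S,\mu)$, choose continuous functions $f_i\geq0$ which converge vaguely to $\mu$ on $\partial\Om\setminus S$, and whose integrals tend to infinity on each open set meeting $S$. A subsequence of the solutions $u_i$ with data $f_i$ converges to a solution $u$. By Lemmas \ref{Lu} and \ref{Lr}, $u$ has trace $\mu$ on $\partial\Om\setminus S$. If $y\in S$, Lemma \ref{Lr} shows that the functions $\rho^{N-1}u_i$ are not uniformly bounded in any neighbourhood of $y$. Lemma \ref{Ll} then gives \eqref{low} for $u$. \qed

\section{Strongly singular solutions in a half-space}

Let $u$ be as in Theorem \ref{T3}. We may assume $0\in F$. Put $e=e_N$ and $s=x_N/d\in(0,1]$. Scaled estimates up to the flat boundary give $|\nabla u|\leq Cd^{-n}$ and $|\nabla^2u|\leq Cd^{-n-1}$. Since $u=0$ on $\partial\R^N_+\setminus F$, it follows from \eqref{sat} that
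\begin{equation}\label{asy}
\frac{x_N\nabla u}u=e+O(s),\qquad|b|\leq\frac Cd,\qquad\frac w{x_N}\asymp s^{-1/\gamma}.
\end{equation}
Write $\xi=\nabla w$, $\sigma=|\xi|$ and $Q=w\nabla^2w$. The function $w$ is $C^3$ and satisfies
$$\operatorname{tr}Q=H(\xi):=n\left(\sigma^2+\beta(\sigma^q-1)\right),\qquad\beta=\frac{\omega_0^{p-1}}{\alpha n}.$$
We introduce the operator
$$\cA=w^2\Delta+w\,(2\xi-\nabla H(\xi))\cdot\nabla=w^2\Big(\Delta+\Big(\frac{2\nabla u}u+b\Big)\cdot\nabla\Big).$$
Differentiating the equation of $w$, and using $L_uu=(p-1)u^p-\theta M|\nabla u|^q$, we find
\begin{equation}\label{id}
\cA\xi=2Q\xi-H\xi,\qquad L_u(uf)=-\frac u{w^2}\left(\cA f+n\beta(\gamma\sigma^q-2)f\right).
\end{equation}
The positive function $\Lambda=\ln\frac{1+|x|^2}{x_N}$ has compact sublevel sets in $\R^N_+$. By \eqref{asy} and $d\leq|x|$,
\begin{equation}\label{Lam}
\cA\Lambda=\frac{w^2}{x_N^2}(-1+O(s))\leq C,\qquad\Delta\Lambda+b\cdot\nabla\Lambda\leq Cx_N^{-2}.
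\end{equation}

\subsection{The differential Harnack inequality}

\noindent{\it Proof of Theorem \ref{T3}-(i).} The quotient $k(x,\zeta)=\zeta\cdot\xi(x)/W(\zeta)$ is homogeneous of degree $0$ in $\zeta$, and it extends continuously by $0$ to $\zeta_N=0$. It is bounded above, because for $|\zeta|=1$, \eqref{asy} gives
$$k\leq Cs^{-1-1/\alpha}(Cs-\zeta_N)_+\zeta_N^{1/\alpha}\leq C.$$
Suppose that $\sup k>k_0>1$. For small $\lambda>0$, $k-\lambda\Lambda$ attains its maximum at some $(x_0,\zeta_0)$, where $k>k_0$. Normalize $W(\zeta_0)=1$. At this point $\xi\cdot\zeta_0=k$ and $\xi=k\nabla W(\zeta_0)$. Moreover $\sigma\geq k$, since $|\zeta_0|\leq1$.

With $k$ and $\xi$ frozen at these values, set
$$\zeta(x)=\zeta_0+kv-(\xi\cdot v)\zeta_0,\qquad v=\frac{x-x_0}{w(x_0)}.$$
The derivatives of $\zeta(x)$ are orthogonal to $\xi$, so $W(\zeta(x))$ has zero gradient at $x_0$. Using \eqref{id} and $\nabla^2W(\zeta_0)\zeta_0=0$, we get at $x_0$
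$$\cA(\zeta\cdot\nabla w)=(2\xi\cdot Q\zeta_0-kH)+2(kH-\xi\cdot Q\zeta_0)=kH,\qquad\cA(W(\zeta))=k^2\Delta W(\zeta_0).$$
Since $n>N$, the function $W^{-\alpha}=\zeta_N|\zeta|^{-n}$ is subharmonic, that is, $W\Delta W\leq n|\nabla W|^2$. Therefore $f(x)=k(x,\zeta(x))$ satisfies
$$\cA f(x_0)\geq k(H-n\sigma^2)=n\beta k(\sigma^q-1)\geq n\beta k_0(k_0^q-1).$$
But $f-\lambda\Lambda$ is maximal at $x_0$, so $\cA f(x_0)\leq C\lambda$ by \eqref{Lam}. This is a contradiction for small $\lambda$. \qed

\medskip
Write $\xi=(\xi',-Y)$. As $\gamma>\frac12$, we have $W(\zeta',1)=(1+|\zeta'|^2)^{\frac1{2\gamma}}\leq1+\frac{|\zeta'|^2}{2\gamma}$. The choice $\zeta=(\gamma\xi',1)$ in \eqref{Har} gives $\gamma|\xi'|^2\leq2(1+Y)$. Since $\gamma>\frac{N-1}N$, we conclude that
\begin{equation}\label{XZ}
X:=\frac{N-1}{5N}|\xi'|^2\geq0,\qquad Z:=1+Y-\frac52X\geq0.
\end{equation}

\subsection{An algebraic inequality}

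For a vector $\xi$ satisfying \eqref{XZ}, put
$$D=\frac15+X+Z,\qquad\tau=\frac{13}{20}+\frac Z4+\begin{cases}X&\text{if }\sigma\leq1,\\ \frac32X&\text{if }\sigma>1,\end{cases}\qquad T=2\tau+Y-3X.$$
Thus $T=\frac32D$ if $\sigma\leq1$, and $T=\frac32D+X$ if $\sigma>1$. We also set
$$c_N=\frac72-\frac1N,\qquad I=\theta\Big(\frac{5N}3+3X\Big)\tau^2,\qquad\Gamma=\tau(\tau+2Y)=|\tau e-\xi|^2-\sigma^2.$$

\begin{lemma}\label{La}
If $0<\theta\leq\frac1N$, the two quantities
\begin{align*}
\Pi&=I+\theta D\Gamma-\sigma^2(T-D)-c_ND,\\
\Pi'&=I-\sigma^2T+\frac{3D}{1+2\theta}\left(\theta|\tau e-\xi|^2-c_N\right)
\end{align*}
satisfy $\Pi\leq-cD(1+\sigma^2)$ and, when $\sigma>1$, $\Pi'\leq-cD(1+\sigma^2)$.
\end{lemma}

\begin{proof}
{\it Step 1: reductions.} For fixed $N$ and $\xi$, $\Pi'$ increases with $\theta$. The quantity $\Pi$ is affine in $\theta$ and obviously satisfies the bound at $\theta=0$. So we may take $\theta=\frac1N$.

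If $\sigma\leq1$, let $\tau$ increase from its first value to its second one, with $T=2\tau+Y-3X$. Then $\tau\geq\frac{13}{20}$ and $\tau+Y\geq D-\frac{11}{20}$, so
$$\tfrac12\partial_\tau\Pi=(\tfrac53+3\theta X)\tau+\theta D(\tau+Y)-\sigma^2\geq\tfrac{13}{12}-\tfrac12\left(\tfrac{11}{40}\right)^2-1>0.$$
Hence it suffices to consider the second value of $\tau$, for all $X,Z\geq0$. For this value $T-D=0.1+1.5X+0.5Z$, and
\begin{align*}
\tau^2&=0.4225+1.95X+0.325Z+2.25X^2+0.75XZ+0.0625Z^2,\\
\Gamma&=-0.8775+2.2X+1.125Z+9.75X^2+5XZ+0.5625Z^2,\\
Y^2&=1-5X-2Z+6.25X^2+5XZ+Z^2.
\end{align*}
Furthermore $\sigma^2=Y^2+\frac{5X}{1-\theta}$, and
\begin{equation}\label{PP}
\Pi'=\Pi+\frac{1-\theta}{1+2\theta}\,D\left(2\theta\Gamma-\sigma^2-2c_N\right).
\end{equation}

{\it Step 2: three cubic polynomials.} Let
\begin{align*}
P_0&=\tfrac53\tau^2-(Y^2+\tfrac52X)(T-D)-\tfrac72D+\tfrac34X^2D,\\
P_1&=(\tfrac53+\tfrac32X)\tau^2+\tfrac12D\Gamma-(Y^2+10X)(T-D)-3D,\\
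P_2&=P_1+\tfrac14D(\Gamma-Y^2-10X-6).
\end{align*}
Expanding, and rounding each coefficient upwards, we obtain
\begin{align*}
P_0\leq{}&-0.09-X(1.5-7.03X+8.62X^2)\\&-Z(3.25-5X-1.01Z+9.87X^2+4XZ+0.5Z^2),\\
P_1\leq{}&-0.08-X(1.33-0.63X+1.12X^2)\\&-Z(3.08-3.9X-1.63Z+2.12X^2+1.12XZ+0.218Z^2),\\
P_2\leq{}&-0.47-X(3.44-0.1X+0.25X^2)\\&-Z(4.89-3.99X-2.39Z+1.25X^2+1.23XZ+0.32Z^2).
\end{align*}
The three factors of $-X$ have negative discriminants. The three factors of $-Z$ are at least
$$3.25-2v+0.5v^2,\qquad3.08-1.63v+0.218v^2,\qquad4.89-2.39\tilde v+0.32\tilde v^2,$$
where $v=Z+2.5X$ and $\tilde v=Z+1.7X$. These trinomials also have negative discriminants. Thus $P_i\leq-c(1+X^3+Z^3)\leq-cD(1+\sigma^2)$.

{\it Step 3: conclusion.} If $N=2$, then $\Pi=P_1$ and $\Pi'=P_2$. If $N\geq3$, then $\theta\leq\frac13$, and
$$\tfrac23\Gamma-\sigma^2-2c_N\leq-7.585+\tfrac{22}{15}X+\tfrac14X^2+2.75Z-0.625Z^2\leq\tfrac12X^2.$$
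Hence $2\theta\Gamma-\sigma^2-2c_N\leq\frac32\theta X^2$. Since $6\theta(1-\theta)\leq1+2\theta$, \eqref{PP} gives
$$\Pi'\leq\Pi+\tfrac14X^2D\leq\Pi+\tfrac34(1-2\theta)X^2D.$$
Finally, $\frac5{1-\theta}\geq\frac52+15\theta$ for $\theta\leq\frac13$. Therefore both $\Pi$ and $\Pi'$ are at most $(1-2\theta)P_0+2\theta P_1$.
\end{proof}

\subsection{Stability}

\noindent{\it Proof of Theorem \ref{T3}-(ii).} We shall take
$$\Phi=u\,w^{-\eta}D^\kappa,\qquad\kappa=\min\Big\{\frac{q\beta}{c_N+q\beta},\frac{2\gamma}3\Big\},$$
with $\eta>0$ small. Put $\omega=\frac1{1-\kappa}$. Then $1\leq\omega\leq\frac3{1+2\theta}$ and $q\beta/\kappa\geq c_N\omega$.

{\it Step 1: elimination of the Hessian.} We have $D=\frac65+Y-\ell|\xi'|^2$, with $\ell=\frac{3(N-1)}{10N}$. Let $\zeta=-\nabla_\xi D=(2\ell\xi',1)$. By \eqref{id},
\begin{equation}\label{AD}
\frac{\cA D^\kappa}{\kappa D^{\kappa-1}}=-\frac{|Q\zeta|^2}{\omega D}-2\ell\sum_{j<N}|Qe_j|^2-2\xi\cdot Q\zeta+H(3X-Y).
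\end{equation}
We add to the right-hand side the quantity
$$2\tau\Big(e\cdot Q\zeta+\sum_{j<N}(e_j-\zeta_je)\cdot Qe_j-H\Big)=2\tau(\operatorname{tr}Q-H)=0$$
and complete the squares in $Q\zeta$ and $Qe_j$. As $|\zeta'|^2=6\ell X$, we find that \eqref{AD} is at most $nI+\omega D|\tau e-\xi|^2-HT$. With $J=\beta(\sigma^q-1)$, this gives
$$\frac{\cA D^\kappa+n\beta(\gamma\sigma^q-2)D^\kappa}{n\kappa D^{\kappa-1}}\leq E:=I+\omega\theta D|\tau e-\xi|^2-\sigma^2T+\frac J\kappa(\gamma D-\kappa T)-c_N\omega D.$$

{\it Step 2: $E\leq-cD(1+\sigma^2)$.} The maximum of $(\sigma^q-1)/\sigma^2$ over $\sigma>0$ is $q/c_*$, where $c_*=2(2/\gamma)^{\gamma/q}$. Since $(2/\gamma)^\gamma\geq2$ on $[\frac12,1]$ and $q\leq1+\frac1N$,
$$c_*\geq4\cdot2^{-\frac1{N+1}}\geq4-\tfrac3{N+1}\geq c_N.$$
Thus $J\leq q\beta\sigma^2/c_N$.

Suppose first that $\kappa T\leq\gamma D$. If $\kappa<\frac{2\gamma}3$, the last bound reads $J\leq\kappa\omega\sigma^2$. If $\kappa=\frac{2\gamma}3$, then $\kappa T=\gamma D$, because $T\geq\frac32D$. In both cases
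$$\frac J\kappa(\gamma D-\kappa T)\leq\omega\sigma^2(\gamma D-\kappa T).$$
As $1+\kappa\omega=\omega$, we obtain $E\leq I+\omega(\Pi-I)\leq\omega\Pi$.

Suppose next that $\kappa T>\gamma D$. Then $T>\frac32D$, so $\sigma>1$ and the term containing $J$ is negative. The rest of $E$ is affine in $\omega$. It equals $\Pi-\gamma D\sigma^2$ at $\omega=1$, and $\Pi'$ at $\omega=\frac3{1+2\theta}$. In either case the claim follows from Lemma \ref{La}.

{\it Step 3: conclusion.} We have $\cA(w^{-\eta})=O(\eta)(1+\sigma^2)w^{-\eta}$. The cross term in $\cA(w^{-\eta}D^\kappa)$ changes $2\xi\cdot Q\zeta$ into $2(1-\eta)\xi\cdot Q\zeta$ in \eqref{AD}. Since $\tau\leq C(1+\sigma)$, the factor $w^{-\eta}$ modifies $E$ only by $O(\eta)D(1+\sigma^2)$. By \eqref{id}, $L_u\Phi\geq0$ for small $\eta$.

Finally $\frac15+\frac25(1+Y)\leq D\leq\frac65+Y$, so $D\asymp s^{-1/\gamma}$ by \eqref{asy}. Hence $\Phi\asymp s^ad^{-\alpha-\eta}$ with $a=1+\frac\eta\alpha-\frac\kappa\gamma$, and $a\in(0,1)$ for small $\eta$. \qed

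\begin{corollary}\label{Cd}
Let $u$ be as in Theorem \ref{T3}. If $L_u\phi=0$ in $\{d>1\}$ and $0\leq\phi\leq x_N/d$ in $\{d\geq2\}$, then $\phi\leq Cd^{-\alpha-\eta}$ in $\{d\geq2\}$, with $C=C(N,p,M,A_0)$.
\end{corollary}

\begin{proof}
Since $a<1$, there is $C$ such that $\psi=\phi-C\Phi\leq0$ on $\{d=2\}$. Suppose that $\psi$ takes a value $2m>0$ in $\{d>2\}$. For small $\lambda>0$, $\psi-\lambda\Lambda$ has a maximum point in $\{d>2\}$, at which $\psi\geq m$. There $x_N\geq md$, so $u^{p-1}\geq c(m)x_N^{-2}$. By \eqref{Lam},
$$pu^{p-1}\psi\leq\Delta\psi+b\cdot\nabla\psi\leq C\lambda x_N^{-2},$$
which is impossible for small $\lambda$. Hence $\phi\leq C\Phi$.
\end{proof}

\section{Uniqueness}

\subsection{Solutions with the same trace}

\begin{lemma}\label{Ls}
If $u$ and $v$ have the same trace $(S,\mu)$, then $|u-v|\leq C\rho$ near each point of $\partial\Om\setminus S$. Moreover, some solution with this trace dominates both $u$ and $v$.
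\end{lemma}

\begin{proof}
Near $y\in\partial\Om\setminus S$ we have $u,v\leq C\rho^{1-N}$, by the proof of Theorem \ref{T1}. So $\phi=u-v$ satisfies $-\Delta\phi\leq A\rho_t^{2\eps-1}|\nabla\phi|$ where it is positive. Let $h=\mathbb P_t[\chi|\phi|]$, with $\chi$ a cut-off function for $B_{2r}(y)$ in $B_{3r}(y)$. If $r$ is small, Lemma \ref{Lh} gives $-\Delta\hat h\geq A\rho_t^{2\eps-1}|\nabla\hat h|$ in $\Om_t\cap B_{2r}(y)$. Lemma \ref{Lb}, applied to $\phi-\hat h$, then yields $\phi\leq Ch+C\rho_t$ in $\Om_t\cap B_r(y)$. By Lemma \ref{Lr}, $h\to0$ as $t\to0$. Exchanging $u$ and $v$, we obtain the first assertion.

The solutions $u_t$ in $\Om_t$ with data $\max\{u,v\}$ increase, as $t\downarrow0$, to a solution $\bar u\geq\max\{u,v\}$. Near $y$, Lemma \ref{Lu} gives $u_t\leq C\rho_t^{1-N}$. Lemma \ref{Lb}, applied to $u_t-u-Ct$, then gives $\bar u-u\leq C\rho$ near $y$. So $\bar u$ has trace $(S,\mu)$.
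\end{proof}

To prove Theorem \ref{T2} it therefore suffices to consider two ordered solutions $v\leq u$ with trace $(S,\mu)$. If $S=\emptyset$, they coincide by the comparison principle. From now on $S\neq\emptyset$ and $d=\dist(\cdot,S)$.

\subsection{Proof of Theorem \ref{T2}-(i)}

{\it Step 1: linearization.} Since $\mu$ is bounded, Lemma \ref{Lu} with $r=d(x_0)/4$ and $t\to0$ gives
\begin{equation}\label{up}
u\leq C\left(\rho^{1-N}+\rho d^{-n}\right).
\end{equation}
By \eqref{KO}, every nonnegative solution $z\leq u$ in $\Om_t$ satisfies
\begin{equation}\label{gr}
|\nabla z|^\theta\leq C\rho_t^{-1}(\rho_t/d)^{2\eps}.
\end{equation}
Lemmas \ref{Ls} and \ref{Lb}, with $r=d(x_0)/2$ and $m=Cr^{-\alpha}$, now imply $u-v\leq C\rho d^{-n}$.

For $t>0$ and $\lambda\in[0,1]$, let $z_{t,\lambda}$ be the solution in $\Om_t$ with data $v+\lambda(u-v)$. It lies between $z_{t,0}=v$ and $z_{t,1}=u$. By the implicit function theorem in $W^{2,2N}(\Om_t)$, it is $C^1$ in $\lambda$, and $\phi=\partial_\lambda z_{t,\lambda}\geq0$ satisfies
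$$L_{z_{t,\lambda}}\phi=0\ \text{ in }\Om_t,\qquad\phi=u-v\leq Ctd^{-n}\ \text{ on }\Sigma_t.$$
Let $m(r)=\max\{\phi(x):x\in\overline{\Om_t},\ d(x)\geq r\}$. The maximum principle gives $m(r)\leq Ct^{-\alpha}$.

{\it Step 2: decay from one scale to the next.} We claim that there are $R>2$ and $r_0>0$, independent of $t$ and $\lambda$, such that
\begin{equation}\label{dec}
m(Rr)\leq\tfrac12R^{-\alpha}m(r)+r^{-\alpha}(t/r)^{1/2}\qquad\text{if }t/r_0\leq r\leq r_0.
\end{equation}
Fix $R$, and suppose that this fails along $t_i,\lambda_i,r_i$ with $r_i\to0$ and $t_i/r_i\to0$. The values of $\phi_i$ on $\Sigma_{t_i}\cap\{d\geq r_i\}$ are at most $Ct_ir_i^{-n}=o(m_i(Rr_i))$. So $m_i(Rr_i)$ is attained at a point $x_i$ with $d(x_i)=Rr_i$.

Take as origin a point of $S$ nearest to $x_i$, with inward normal $e$, and set
$$\tilde z_i(x)=r_i^\alpha z_{t_i,\lambda_i}(r_ix),\qquad\tilde\phi_i(x)=\phi_i(r_ix)/m_i(r_i).$$
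Along a subsequence, the sets $S/r_i$ converge locally to a closed set $F\subset\partial\R^N_+$ containing $0$, and $\tilde z_i$ converges in $C^2_{loc}(\R^N_+)$ to a solution $\tilde z$. Put $d_F=\dist(\cdot,F)$. Since $\delta>0$, the first term of \eqref{up} disappears in the limit, and $\tilde z\leq Cx_Nd_F^{-n}$. By \eqref{low}, $\tilde z(y+se)\geq cs^{-\alpha}$ for $y\in F$ and $s>0$. Harnack's inequality and Hopf's barrier then give $\tilde z\geq cx_Nd_F^{-n}$. Thus $\tilde z$ satisfies \eqref{sat}.

By \eqref{gr} and Lemma \ref{Lb},
$$\phi_i\leq\left(o(1)+C\rho_{t_i}/d\right)m_i(r_i)\qquad\text{in }\{d\geq2r_i\}.$$
Hence a subsequence of $\tilde\phi_i$ converges to a solution $\tilde\phi$ of $L_{\tilde z}\tilde\phi=0$ in $\{d_F>1\}$, with $\tilde\phi\leq Cx_N/d_F$ in $\{d_F\geq2\}$. The same estimate keeps the points $x_i/r_i$ away from $\partial\R^N_+$. At a limit point $\tilde x$ we have $d_F(\tilde x)=R$, and Corollary \ref{Cd} gives
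$$\tfrac12R^{-\alpha}\leq\tilde\phi(\tilde x)\leq CR^{-\alpha-\eta}.$$
Neither $C$ nor $\eta$ depends on $R$. This is a contradiction for large $R$, and \eqref{dec} is proved.

{\it Step 3: iteration.} Put $s_j=R^jt/r_0$ and $a_j=s_j^\alpha m(s_j)$. Then $a_0\leq Cr_0^{-\alpha}$, and $a_{j+1}\leq\frac12a_j+CR^{-j/2}$ as long as $s_j\leq r_0$. The last such index $j$ tends to infinity as $t\to0$. For this index, $m(r_0)\leq(R/r_0)^\alpha a_j\to0$ uniformly in $\lambda$. Since $u-v=\int_0^1\phi\,d\lambda$, we get $u=v$ in $\{d\geq r_0\}$. As $r_0$ may be taken arbitrarily small, $u=v$. \qed

\subsection{Proof of Theorem \ref{T2}-(ii)}

Let $v_0$ be the solution of $\Delta v_0=v_0^p$ with trace $(S,0)$. We use two facts from the subcritical theory of this equation \cite{MV1,MVb}. First, $v_0\asymp\rho d^{-n}$, with constants independent of $S$. Second, a positive supersolution whose integrals on $\Sigma_t$ tend to infinity near each point of $S$ dominates $v_0$. In particular $v\geq v_0$. By \eqref{KO}, for $M\leq1$ the function $\phi=u-v$ satisfies
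\begin{equation}\label{sm}
-\Delta\phi+pv_0^{p-1}\phi\leq CM\rho^{-1}|\nabla\phi|.
\end{equation}

Let $\tilde d\asymp d$ be a regularized distance, and let $\Psi=v_0^{1-\lambda}\tilde d^{-2\alpha\lambda}$ with $0<\lambda<\frac14$. Then
$$\frac{-\Delta\Psi+pv_0^{p-1}\Psi}\Psi\geq(p-1)v_0^{p-1}+\frac\lambda2\frac{|\nabla v_0|^2}{v_0^2}-\frac{C\lambda}{d^2}.$$
As in \eqref{asy}, $|\nabla v_0|\geq v_0/(2\rho)$ where $\rho/d$ is small. Elsewhere $v_0^{p-1}\geq cd^{-2}$. So, for a fixed small $\lambda$, the right-hand side is at least $c\rho^{-2}$. Since $|\nabla\Psi|\leq C\Psi/\rho$, $\Psi$ is a strict supersolution of \eqref{sm} if $M$ is small.

For small $M$, the proof of Lemma \ref{Lb} applies to \eqref{sm} with the barrier $r^{-2}|x-x_0|^2+(s/s_0)^{1-\lambda}$. It gives
$$\phi\leq C(\rho/d)^{1-\lambda}d^{-\alpha}\leq Cd^{\alpha\lambda}\Psi.$$
Together with Lemma \ref{Ls}, this shows that $\phi/\Psi\to0$ at every point of $\partial\Om$. This quotient cannot have a positive interior maximum, so $\phi=0$. \qed

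\section{The critical and supercritical cases}

\subsection{The case $p>p_c$}

We construct solutions which are singular on Cantor sets of dimension close to $N-n\in(0,N-1)$. The gradient term, acting in a thin layer along the rest of the boundary, compensates for a small deviation from this dimension.

\begin{proposition}\label{Pc}
Assume $p>p_c$ and $M>0$. There is $\eta>0$ with the following property. Let $m$ be smooth and positive on $(0,\infty)$, with $1\leq m(1)\leq2$ and $|rm'|+|r^2m''|\leq\eta m$. Then there exist a compact set $K\subset\partial\Om$ and a positive solution $u$, vanishing on $\partial\Om\setminus K$, such that
$$c\,m(t)-C\leq\int_{\Sigma_t}u\leq Cm(t)\qquad\text{for small }t.$$
The set $K$ carries a measure $\nu$ with $\nu(B_r(y))\asymp r^{N-n}/m(r)$ for $y\in K$ and $r\leq\operatorname{diam}\Om$.
\end{proposition}

\begin{proof}
Let $g(r)=r^{N-n}/m(r)$. Starting from a cube of side $r_0$ in a boundary chart, define $r_j$ by $g(r_j)=2^{-(N-1)j}g(r_0)$. For small $\eta$, the ratios $r_{j+1}/r_j$ stay in a fixed compact subset of $(0,\frac12)$. Let $K$ be the product Cantor set with $2^{(N-1)j}$ cubes of side $r_j$ at step $j$, and let $\nu$ be its natural probability measure. Put $d=\dist(\cdot,K)$ and
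$$v_0(x)=\int_KP(x,y)\,m(|x-y|)\,d\nu(y),$$
where $P$ is the Poisson kernel. Summing over dyadic annuli and using $\Delta_xP=0$, we get, with constants independent of $\eta$,
$$v_0\asymp\rho d^{-n},\qquad|\nabla v_0|\leq Cd^{-n},\qquad|\nabla^2v_0|\leq Cd^{-n-1},\qquad|\Delta v_0|\leq C\eta d^{-n-1}.$$
Consequently $|\nabla v_0|\geq cd^{-n}$ in a layer $\{\rho\leq c_0d\}$. By Fubini's theorem, $\int_{\Sigma_t}v_0\asymp m(t)$.

Since $\rho^\alpha v_0\asymp(\rho/d)^n$, there is a fixed smooth function $\chi$, with values in $[0,1]$ and vanishing near $0$, such that $\psi=\rho^{-\alpha}\chi(\rho^\alpha v_0)$ equals $\rho^{-\alpha}$ where $\rho\geq c_0d/2$. We work in $\{\rho<t_0\}$, with $t_0$ small. There $|\nabla^j\psi|\leq Cd^{-\alpha-j}$ for $j\leq2$, and $\Delta\psi\geq cd^{-n-1}$ where $\rho\geq c_0d$. Set
$$v=\lambda(v_0+A\eta\psi),\qquad\lambda=\eta^{\frac1{p-1}},$$
where we first choose $A$ large, and then $\eta$ small with $A\eta\leq1$. Where $\rho\geq c_0d$,
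$$-\Delta v+v^p\leq\lambda^p(C-cA)d^{-n-1}\leq0.$$
Where $\rho\leq c_0d$, since $p>q$,
$$-\Delta v+v^p\leq CA\lambda^pd^{-n-1}\leq cM\lambda^qd^{-n-1}\leq M|\nabla v|^q.$$
So $v\asymp\lambda\rho d^{-n}$ is a subsolution in $\{\rho<t_0\}$.

Let $u_t$ be the solution in $\Om_t$ with data $v$. By comparison, $u_t\geq v-\max_{\Sigma_{t_0}}v$ in $\{t<\rho<t_0\}$. By \eqref{bd}, $u_t\leq C\rho d^{-n}$. Any limit $u$ of $u_t$ as $t\to0$ has the required properties.
\end{proof}

\noindent{\it Proof of Theorem \ref{T4} for $p>p_c$.} Take first $m(r)=r^{\eta/2}$. By \eqref{KO}, $(u^p+|\nabla u|^q)\rho\leq Cu/\rho$, which is integrable. As $\int_{\Sigma_t}u\to0$, $u$ is a weak solution with zero data. The set $K$ has dimension $N-1-\alpha-\frac\eta2<N-1-\frac{2p'}p$, so its capacity is zero \cite[Section 5.1]{AH}. This proves (i).

For (ii), take $m(r)=\exp(\eta'\ell\sin\ell)$, where $\ell=(1+\ln^2r)^{1/4}$ and $\eta'>0$ is small. Then $\liminf_{r\to0}m=0$ and $\limsup_{r\to0}m=\infty$. \qed

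\subsection{The case $p=p_c$}

Here $\alpha=N-1$, $n=N$ and $\delta=0$. We write $u^*=\rho^{N-1}u$.

\begin{lemma}\label{LH}
There is $\eps_0>0$ such that every nonnegative solution with smooth boundary data and $u^*\leq\eps_0$ in $\{\rho<t\}$ satisfies $\int_\Om(u^p+|\nabla u|^q)\rho\leq C(t)$.
\end{lemma}

\begin{proof}
Let $E=\int_\Om|\nabla u|^q\rho$. Since $q<2$, Hardy's inequality along the normals and \eqref{KO} give $\int_\Om u^q\rho^{1-q}\leq C(1+E)$. As $u^p\rho=(u^*)^{p-q}u^q\rho^{1-q}$, we obtain
$$\int_\Om u^p\rho\leq C\eps_0^{p-q}E+C(t),\qquad\int_\Om u\leq C(1+E)^{1/q}.$$
Testing the equation with $\mathbb G[1]\asymp\rho$ gives $ME\leq C\int_\Om(u^p\rho+u)$. For small $\eps_0$ the result follows.
\end{proof}

Let $\chi$ be a smooth cut-off function for $B_{1/2}$ in $B_1$. For $y\in\partial\Om$, let $u_{a,r}$ be the solution whose data are the {\it bump} $ar^{1-N}\chi((x-y)/r)$. By \eqref{bd},
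\begin{equation}\label{bump}
u_{a,r}(x)\leq C\rho(x)|x-y|^{-N}\qquad\text{if }|x-y|\geq2r,
\end{equation}
with $C$ independent of $a$ and $r$. For fixed $a,t>0$ we claim that
\begin{equation}\label{amp}
\sup_{\{\rho<t\}}u^*_{a,r}>\eps_0\qquad\text{for all small }r.
\end{equation}
Indeed, $|\nabla u_{a,r}|\leq C(a)r^{-N}$ by scaling. Hence $u_{a,r}^*\geq c(a)$ at a point $y+c(a)r\mathbf n_y$. By Lemma \ref{Ll}, a bound of the same form holds along the normal up to the distance $R_0$. By \eqref{KO}, $\int_\Om u_{a,r}^p\rho\geq c(a)\ln\frac1r$, and \eqref{amp} follows from Lemma \ref{LH}.

\medskip
\noindent{\it Proof of Theorem \ref{T4} for $p=p_c$.} (i) By \eqref{amp} and continuity in $a$, for each small $r$ there is $a\in(0,1)$ such that $\max u^*_{a,r}=\eps_0$. By Lemma \ref{Ll} and Harnack's inequality, a limit $u$ of these solutions as $r\to0$ is positive. By Lemma \ref{LH} and \eqref{bump}, it is a weak solution whose data are a multiple $k\geq0$ of the Dirac mass at $y$.

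If $k>0$, then \eqref{bump} gives $\int_{\Sigma_t\cap B_{Lt}(y)}u\geq k/2$ for some large $L$ and all small $t$. H\"older's inequality yields $\int_{\Sigma_t}u^p\geq ct^{-2}$, which contradicts $u^p\rho\in L^1(\Om)$. Thus $k=0$. The set $K=\{y\}$ has zero capacity.

(ii) Assume $0\in\partial\Om$. We construct inductively radii $r_j\downarrow0$ and boundary functions $f_j$ supported in $\{r_j<|x|<2r_j\}$.

Given $r_j$, choose $j$ boundary points in this annulus, and $t_j<r_j$ very small compared with their mutual distances. Let $f_j$ be a sum of bumps centred at these points. We take $a$ so small that $\int f_j\leq2^{-j}$, and then $r<t_j$ so small that \eqref{amp} holds with $t=t_j$. By \eqref{bump}, the points given by \eqref{amp} lie within $Ct_j$ of the respective centres. By comparison, Lemma \ref{Ll} and \eqref{KO}, every solution with continuous data at least $f_j$ satisfies
$$\int_{\Sigma_{t_j}}u\geq cj.$$

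Now consider any solution whose continuous data equal $f_1+\dots+f_j$ outside $B_{s/2}$. By \eqref{bd}, $u\leq Cs|x|^{-N}$ on $\Sigma_s\cap B_{r_j/2}$. On the rest of $\Sigma_s$, \eqref{bd} shows that $u$ exceeds the data at the nearest boundary point by at most $o(1)$ as $s\to0$, uniformly among these solutions. So there is $s_j<r_j$ such that all of them satisfy
$$\int_{\Sigma_{s_j}}u\leq C$$
when $s=s_j$, with $C$ independent of $j$. We choose $r_{j+1}<s_j/4$.

The solutions with data $f_1+\dots+f_j$ increase to a solution which satisfies both estimates for every $j$. \qed

\subsection{Open problems}

\noindent{\it Problem 1.} Does Theorem \ref{T2} hold for unbounded $\mu$ and all $M>0$? In our proof the boundedness of $\mu$ serves to obtain \eqref{up}. Without it, the blow-up limits may carry boundary measures, and \eqref{Har} may fail.

\medskip
\noindent{\it Problem 2.} For $p>p_c$ and given $M$, what is the infimum of the dimensions of the non-removable compact boundary sets? By Proposition \ref{Pc}, it is strictly smaller than $N-1-\alpha$.

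\end{document}
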